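\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Sexp}{\mathcal{S}^{\exp}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ay}{(\mathbf{A_y})}
\newcommand{\Az}{(\mathbf{A_z})}
\newcommand{\Ao}{(\mathbf{A_0})}
\newcommand{\Aexp}{(\mathbf{A_{exp}})}
\newcommand{\Atail}{(\mathbf{A_{tail}})}

\title{A sharp uniqueness criterion for general quadratic reflected BSDEs with unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

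\begin{abstract}
We consider quadratic reflected BSDEs driven by a continuous martingale, with an unbounded terminal condition, an unbounded obstacle, and a coefficient which is neither convex nor concave. We prove existence, comparison and uniqueness when the data have exponential moments of all orders and an explicit integral of their quantiles diverges. This condition is optimal. For a coefficient given by an indefinite quadratic form, it characterizes the laws $\pi$ such that uniqueness holds for every terminal condition of law $\pi$. The threshold lies at double-exponential moments. Both directions are new even for Brownian BSDEs without reflection. In particular, the BSDE with coefficient $\frac12(z_1^2-z_2^2)$ and a suitable Gaussian terminal condition has a continuum of solutions, all with exponential moments of every order.
\end{abstract}

\section{Introduction}

A reflected backward stochastic differential equation (RBSDE) describes a process $Y$ which ends at a prescribed value $\xi$ and is held above an obstacle $L$ by a minimal push $K$. In a Brownian filtration it reads
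\[
dY_t=-f(t,Y_t,Z_t)\,dt-dK_t+Z_t\,dW_t,\qquad Y_T=\xi,\qquad Y\ge L,\qquad 1_{\{Y>L\}}dK=0 .
\]
These equations go back to El Karoui \emph{et al.} \cite{EKPPQ}, and to Pardoux and Peng \cite{PP} when there is no obstacle. We are concerned with coefficients $f$ of quadratic growth in $z$.

For bounded data the theory is well developed. Kobylanski \cite{Kob} treated BSDEs, and Kobylanski, Lepeltier, Quenez and Torr\`es \cite{KLQT} treated RBSDEs. Morlais \cite{Mor} and Tevzadze \cite{Tev} replaced $W$ by a continuous martingale. Lionnet \cite{Lio} proved well-posedness for general quadratic RBSDEs driven by a continuous martingale, when $\xi$ is bounded, $L$ is bounded above and $f$ has bounded second derivatives. No convexity is needed in these works. The method of \cite{Lio} rests on the martingale part being in $BMO$, and unbounded terminal conditions are left aside there for that reason.

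For unbounded data, exponential moments are enough for existence: see Briand and Hu \cite{BH06}, Barrieu and El Karoui \cite{BEK} and, with reflection, Lepeltier and Xu \cite{LX} and Bayraktar and Yao \cite{BY}. Uniqueness has required more structure. It holds when $f$ is convex or concave in $z$ (Briand and Hu \cite{BH08}, Delbaen, Hu and Richou \cite{DHR}, and \cite{BY} for RBSDEs). It also holds for perturbations of such coefficients and under related one-sided convexity inequalities (Fan, Hu and Tang \cite{FHT20,FHT26}, Wang, Zhang and Fan \cite{WZF}, Zheng \cite{Zhe}). For a general non-convex $f$, Richou \cite{Ric} and Briand and Richou \cite{BR} obtained uniqueness when the data are regular functionals of a diffusion, up to bounded perturbations in \cite{BR}. To our knowledge, it was not known whether exponential moments of all orders imply uniqueness for a smooth non-convex $f$.

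\paragraph*{}
We show that they do not, and we find the condition that must replace them. Suppose for simplicity that $f$ does not depend on $y$ and that $-\kappa_-\le f_{zz}\le\kappa_+$, with $\kappa_\pm>0$. Let $q_+(s)$ and $q_-(s)$ be the levels that $\max(\xi,\sup L,0)$ and $\xi^-$ respectively exceed with probability $e^{-s}$. The condition is
\begin{equation}\label{crit}
\int_0^\infty e^{-\theta\,(q_+(s)+q_-(s))}\,ds=+\infty,\qquad\text{where}\quad \theta=\frac{\kappa_+\kappa_-}{\kappa_++\kappa_-}.
\end{equation}
It plays the role of T\"acklind's condition \cite{Tac} for the heat equation. For instance, when $\kappa_\pm=\kappa$ and $L$ is bounded above, it holds as soon as $E\exp(e^{\kappa|\xi|})<\infty$.

In section \ref{s-comp} we prove the comparison theorem under \eqref{crit}, in the setting of \cite{Lio} (theorem \ref{t-comp}). It covers monotone dependence on $y$. With other values of $\kappa_\pm$, it also covers coefficients which are only locally Lipschitz in $z$. We start from the change of measure of Hu, Imkeller and M\"uller \cite{HIM}. As in \cite{BR}, we linearize around one solution and take an exponential of the difference. The new ingredient is a strict contraction estimate, whose gain is of order $e^{-\theta w}$ while the solutions stay in an interval of length $w$.

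In section \ref{s-exist} we deduce well-posedness (theorem \ref{t-exist}). The existence part is a routine combination of the bounded case \cite{Lio} with the localization of \cite{BH06}.

In section \ref{s-sharp} we prove the converse (theorem \ref{t-sharp}). Let $f$ be an indefinite quadratic form. Then \emph{every} law with all exponential moments that violates \eqref{crit} is the law of a terminal condition for which there is a continuum of solutions, all in the uniqueness class of \cite{BH08}. Non-uniqueness of this strength was known for superquadratic coefficients (Delbaen, Hu and Bao \cite{DHB}).

\section{Setting}\label{s-setting}

\paragraph{The equation.}
We use the framework of \cite{Lio}. The filtration satisfies the usual conditions, all local martingales are continuous, and $T$ is a bounded stopping time. To lighten the notation $\F_0$ is trivial; otherwise the localizations below are performed on $\F_0$-measurable events. We are given a continuous increasing process $C$ and a $d$-dimensional $BMO$ martingale $M$ with $d\br M=\sigma\sigma^*dC$, where $\sigma$ and $\sigma^{-1}$ are bounded. A local martingale is decomposed as $N=\int Z\,dM+N^\perp$, with $N^\perp$ orthogonal to $M$. We write $\zeta=Z\sigma$, so that $d\br N=|\zeta|^2dC+d\br{N^\perp}$. The RBSDE is
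\begin{equation}\label{rbsde}
\left\{\begin{aligned}
&dY=-dV(Y,N)-dK+dN,\qquad Y_T=\xi,\qquad Y\ge L,\\
&K\text{ is continuous and increasing},\qquad K_0=0,\qquad 1_{\{Y>L\}}dK=0,
\end{aligned}\right.
\end{equation}
with
\[
dV(Y,N)_t=f(t,Y_t,\zeta_t)\,dC_t+d\br{\nu,N^\perp}_t+g_t\,d\br{N^\perp}_t .
\]
Here $f$ and $g$ are progressively measurable, $\nu$ is a $BMO$ martingale orthogonal to $M$, and $L$ is a continuous semimartingale with $L_T\le\xi$. We also allow $L\equiv-\infty$, which gives the BSDE without reflection. The variable $t$ is often omitted from $f$.

In a \emph{solution} $(Y,N,K)$, the process $N$ is a local martingale starting from $0$. A \emph{supersolution} is defined in the same way, except that $Y_T\ge\xi$ and that $1_{\{Y>L\}}dK=0$ is not required. We say that either is in $\Sexp$ if $\sup_t|Y_t|$ has exponential moments of all orders.

\paragraph{Assumptions.}
We fix positive progressive processes $r$ and $h$ such that $\int_0^Tr^2dC$ is bounded and $\int h\,dM\in BMO$.
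\begin{itemize}
\item[$\Ay$] With $\alpha=f(\cdot,0,0)$, the variable $\int_0^T|\alpha|\,dC$ is bounded. There are $\mu\ge0$ and an increasing function $\varphi\ge0$ such that, for $y\ne y'$,
\[
-\varphi(|y|\vee|y'|)\,r_t^2\le\frac{f(t,y,z)-f(t,y',z)}{y-y'}\le\mu r_t^2 .
\]
\item[$\Az$] There are $\kappa_\pm>0$ and $\Lambda\ge\max(1,\kappa_+,\kappa_-)$ such that $-\kappa_-\le2g\le\kappa_+$, and there is a progressively measurable slope $\beta=\beta(t,y,z,z')$ such that
\begin{gather}
f(y,z)-f(y,z')\le\beta\cdot(z-z')+\Lambda|z-z'|^2,\qquad|\beta|\le h+\Lambda|z|,\label{az1}\\
-\tfrac{\kappa_-}2|z|^2-\Lambda r|z|\le\beta\cdot z-f(y,z)+f(y,0)\le\tfrac{\kappa_+}2|z|^2+\Lambda r|z|.\label{az2}
\end{gather}
\end{itemize}
We may and do assume $h\ge\Lambda r$. We set $\kappa=\kappa_+\wedge\kappa_-$ and define $\theta$ as in \eqref{crit}, so that $\theta\le\kappa$.

\begin{remark}\label{r-ex}
The conditions on $f$ in $\Az$ hold in the two usual situations.

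(a) If $-\kappa_-\le f_{zz}\le\kappa_+$ and $|f_z(t,y,0)|\le h_t$, take $\beta=f_z(t,y,z)$ and apply Taylor's formula at $z$. So $\Ay$ and $\Az$ contain the assumptions on the coefficients in \cite[theorem 11]{Lio}.

(b) If only $|f(y,z)-f(y,z')|\le\big(r+\frac\lambda2(|z|+|z'|)\big)|z-z'|$, take $\kappa_\pm=3\lambda$ and $\beta=(r+\lambda|z|)\frac{z-z'}{|z-z'|}$, with $\beta=0$ when $z=z'$.
\end{remark}

We turn to the data. With $B_t=\exp(\mu\int_0^tr^2dC)$, let
\[
\eta_+=\max\Big(B_T\xi,\ \sup_tB_tL_t,\ 0\Big),\qquad\eta_-=B_T\xi^-,\qquad q_\pm(s)=\inf\{x\ge0:P(\eta_\pm>x)\le e^{-s}\}.
\]
\begin{itemize}
\item[$\Aexp$] $\eta_+$ and $\eta_-$ have exponential moments of all orders.
\item[$\Atail$] Either $\varphi$ has polynomial growth and \eqref{crit} holds, or $\varphi$ is arbitrary and
\begin{equation}\label{crit2}
\int_0^\infty e^{-\max(\kappa_-q_+(s),\,\kappa_+q_-(s))}\,ds=+\infty .
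\end{equation}
\end{itemize}
Both hold when $\xi$ is bounded and $L$ is bounded above.

\paragraph{Reduction to $\mu=0$.}
The triple $(BY,\int B\,dN,\int B\,dK)$ solves the RBSDE with coefficients $Bf(y/B,z/B)-\mu r^2y$, $\nu$, $g/B$ and data $B_T\xi$, $BL$. Since $B\ge1$, these satisfy $\Az$ with the same constants, and $\Ay$ with $(0,\varphi+\mu)$ in place of $(\mu,\varphi)$. The variables $\eta_\pm$ and the class $\Sexp$ are unchanged. \emph{In all proofs we therefore take $\mu=0$, so that $f$ is non-increasing in $y$.}

\paragraph{A priori estimates.}
The letter $c$ denotes a positive constant which may change from line to line and does not depend on $\xi$ or $L$. We use two standard facts (see Kazamaki \cite{Kaz}).

First, if $X\in BMO$ and $dQ=\Exp(X)_T\,dP$, there are $p>1$ and $c$, depending only on a bound for $\|X\|_{BMO}$, such that
\begin{equation}\label{rh}
E_Q(\Xi\,|\,\F_\tau)\le c\,E(\Xi^p\,|\,\F_\tau)^{1/p}
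\end{equation}
for every stopping time $\tau$ and every $\Xi\ge0$. This is the reverse H\"older inequality. Second, if $A$ is continuous and increasing, $A_0=0$ and $E(A_T-A_\tau|\F_\tau)\le k$ for all $\tau$, then $E(A_T^n)\le n!\,k^n$. This is the energy inequality.

For the a priori estimates we only need the following, which \eqref{az1} provides once $\mu=0$.
\begin{itemize}
\item[$\Ao$] $\Ay$ holds with $\mu=0$, $g$ is bounded, and $|f(y,z)-f(y,z')|\le c\,(h+|z|+|z'|)|z-z'|$.
\end{itemize}

\begin{proposition}\label{p-apriori}
Assume $\Ao$ and $\Aexp$.
\begin{enumerate}
\item There are $\gamma,c\ge1$, not depending on $\varphi$, such that every solution in $\Sexp$ satisfies $e^{\gamma Y_t}\le cE(e^{\gamma\eta_+}|\F_t)$, and every supersolution in $\Sexp$ satisfies $e^{-\gamma Y_t}\le cE(e^{\gamma\eta_-}|\F_t)$.
\item If a supersolution satisfies $|Y|\le k$ on a stochastic interval $]\tau,\tau']$, then $E\big(\int_\rho^{\tau'}(d\br N+|dV|)\,\big|\,\F_\rho\big)$ is bounded by a constant depending on $k$, uniformly in the stopping time $\rho\in[\tau,\tau']$.
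\item If $\varphi$ has polynomial growth, then $\br N_T$ and $K_T$ have moments of all orders for every solution in $\Sexp$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\rho=\inf\{s\ge t:Y_s\le L_s^+\}\wedge T$, so that $Y_\rho\le\eta_+$. Between $t$ and $\rho$ we have $dK=0$ and $f(Y,\zeta)\le f(0,\zeta)\le|\alpha|+ch|\zeta|+c|\zeta|^2$. Define $Q$ from the $BMO$ martingale $X=\int ch\frac{\zeta}{|\zeta|}\sigma^{-1}dM+\nu$, with $0/0=0$. For $\gamma_0$ large, $\exp\big(\gamma_0(Y+\int|\alpha|dC)\big)$ is a local $Q$-submartingale on $[t,\rho]$. By \eqref{rh} its supremum is $Q$-integrable. Hence
\[
e^{\gamma_0Y_t}\le cE_Q(e^{\gamma_0\eta_+}|\F_t)\le cE(e^{p\gamma_0\eta_+}|\F_t)^{1/p}.
\]
For the second bound, argue in the same way with $-Y$, up to the first time after $t$ when $Y\ge0$, and with $-h$ in place of $h$. The term $dK$ then has the favourable sign.

2 and 3. We have $|dV|\le c\,d\br N+dA$, where $dA=\big(|\alpha|+ch^2+r^2|Y|\varphi(|Y|)\big)dC+d\br\nu$. With $\gamma_1=2c+2$, It\^o's formula gives
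\[
d e^{-\gamma_1Y}\ge\gamma_1e^{-\gamma_1Y}\big(d\br N-dA-dN\big).
\]
Localizing and taking conditional expectations proves 2.

For 3, let $I=\int_0^Te^{-\gamma_1Y}d\br N$ and $\Xi=e^{\gamma_1\sup|Y|}$. The martingale $\int e^{-\gamma_1Y}dN$ has bracket at most $\Xi I$. The Burkholder--Davis--Gundy inequality gives, for $n\ge1$,
\[
\|I\|_{n}\le\|\Xi(1+A_T)\|_n+c_n\|\Xi\|_n^{1/2}\|I\|_n^{1/2}.
\]
After localization this shows that $I$ has all moments. So has $\br N_T\le\Xi I$, and then $K_T$ by \eqref{rbsde}.
\end{proof}

\section{Comparison theorem and uniqueness}\label{s-comp}

\begin{theorem}\label{t-comp}
Assume $\Ay$, $\Az$, $\Aexp$ and $\Atail$. Let $(Y,N,K)$ be a solution and $(Y',N',K')$ a supersolution of \eqref{rbsde}, both in $\Sexp$. Then $Y\le Y'$.
\end{theorem}

A solution for larger data $f'\ge f$, $g'\ge g$, $\xi'\ge\xi$, $L'\ge L$ is a supersolution of \eqref{rbsde}. So the theorem contains the usual comparison statement, with assumptions on the smaller data only. It also gives uniqueness of $Y$ in $\Sexp$, and hence of $N$ and $K$.

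\subsection{Principle}

The following heuristic guides the proof. Under the linearizing measure $Q$, the drift of $Y$ per unit of $\br N$ lies essentially in $[-\kappa_-/2,\kappa_+/2]$. Such a process leaves an interval of length $w$ at a rate of order at least $e^{-\theta w}$, whatever the drift does. On the other hand, $Q$ can charge an event of $P$-probability $e^{-s}$ only if $\br N$ grows by an amount of order $s$. Up to that level of rarity, the solutions are confined to an interval of length about $q_+(s)+q_-(s)$. The integral \eqref{crit} thus measures the total rate at which a positive difference $Y-Y'$ is lost.

\subsection{Linearization}

Let $D=Y-Y'$ and $\Delta N=N-N'$. We only work on stochastic intervals on which $D>0$. There $Y>Y'\ge L$, so $dK=0$. Let $y^*_t$ be the point of $[Y'_t,Y_t]$ closest to $0$, and set
\[
\beta_t=\beta(t,y_t^*,\zeta_t,\zeta'_t),\qquad d\Theta=\beta\sigma^{-1}dM+d\nu+2g\,dN^\perp,\qquad dG=\big(f(y^*,\zeta)-f(Y,\zeta)\big)dC\ge0 .
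\]
Write $\widetilde N=N-\br{\Theta,N}$ and $\Delta\widetilde N=\Delta N-\br{\Theta,\Delta N}$. Then
\begin{equation}\label{dY}
dY=d\widetilde N+\psi\,dC+g\,d\br{N^\perp}+dG-f(y^*,0)\,dC,
\end{equation}
where $\psi=\beta\cdot\zeta-f(y^*,\zeta)+f(y^*,0)$ is the quantity bounded in \eqref{az2}.

For the difference we use \eqref{az1}, the inequality $f(y^*,\zeta')\le f(Y',\zeta')$, and the identity
\[
d\br{N^\perp}-d\br{N'^\perp}=2\,d\br{N^\perp,\Delta N^\perp}-d\br{\Delta N^\perp}.
\]
Since $dK'\ge0$ and $-g\le\Lambda$, we get $dD\ge dG-\Lambda\,d\br{\Delta N}+d\Delta\widetilde N$. Define
\[
R_t=\int_0^t(\Lambda^2r^2+|\alpha|)\,dC,\qquad H=e^{2R}\big(e^{2\Lambda D}-1\big),\qquad m(\tau)=\|H_\tau^+\|_\infty .
\]
The process $R$ is bounded by a constant $\bar R$. By It\^o's formula, while $D>0$,
\begin{equation}\label{dH}
dH\ge2H\,(dR+\Lambda\,dG)+2\Lambda e^{2R+2\Lambda D}\,d\Delta\widetilde N .
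\end{equation}

\begin{lemma}\label{l-max}
Let $\tau\le\tau'$ be stopping times such that $Y\le b$ and $Y'\ge a$ on $[\tau,\tau']$, for some constants $a,b$. Then $H\le m(\tau')$ on $[\tau,\tau']$.
\end{lemma}

\begin{proof}
It is enough to bound $H_\tau$, since $\tau$ may be replaced by any stopping time in $[\tau,\tau']$. Let $\rho=\inf\{t\ge\tau:D_t\le0\}\wedge\tau'$. On $]\tau,\rho]$ we have $a\le Y\le b$, so $\int1_{]\tau,\rho]}d\Theta\in BMO$ by proposition \ref{p-apriori} and \eqref{az1}. Let $Q$ be the associated measure. On $\{D_\tau>0\}$, \eqref{dH} shows that $H$ is a bounded $Q$-submartingale on $[\tau,\rho]$, and $H_\rho\le m(\tau')$.
\end{proof}

\subsection{A strict contraction}

Call an interval $[a,b]$ \emph{admissible} if $a\le0\le b$, $b-a\ge1$ and, in the case where $\varphi$ does not have polynomial growth, $\kappa_+a+\kappa_-b=0$.

\begin{proposition}\label{p-contr}
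There are constants $c_0,c_*,\iota>0$ with the following property. Let $[a,b]$ be admissible, $w=b-a$ and $\delta=c_0w^2$. Let $\tau\le\tau'$ be stopping times such that $Y\le b$ and $Y'\ge a$ on $[\tau,\tau']$, and such that $P(D_{\tau'}>0\,|\,\F_\tau)\le e^{-\delta}$. Then
\[
m(\tau)\le m(\tau')\Big(1-c_*\,\delta\,e^{-\theta w}\,\big(1\vee m(\tau')\big)^\iota\Big).
\]
\end{proposition}

\begin{proof}
Write $m=m(\tau')$. By lemma \ref{l-max}, $H\le m$ on $[\tau,\tau']$, and we may assume $m>0$. No constant below depends on $a,b,m,\tau$ or $\tau'$.

\emph{Step 1. A shorter interval.} Let $l=\frac1{4\Lambda}\log\big(1+\frac m2e^{-2\bar R}\big)$. Since $D_{\tau'}\le w$, we have $l\le w/2$. Also,
\begin{equation}\label{gain}
e^{\theta l}\ge c^{-1}(1\vee m)^\iota,\qquad\text{with }\iota=\theta/(4\Lambda).
\end{equation}
Whenever $H\ge m/2$ we have $D\ge2l$, and therefore $Y\in J:=[a+l,b]$. Let $y_0\in J$ be the point such that
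\[
\kappa_+(y_0-a-l)=\kappa_-(b-y_0)=\theta(w-l).
\]

\emph{Step 2. A test function.} Let $k(y)=\kappa_-$ for $y\ge y_0$ and $k(y)=\kappa_+$ for $y<y_0$. With $k_1=k(y)+1/w$, set
\[
v(y)=\frac2{k_1^2}\Big(e^{k_1|y-y_0|}-1-k_1|y-y_0|\Big).
\]
This function is non-negative and of class $\mathcal C^2$, and $v'$ has the sign of $y-y_0$. Moreover $v''=2+k_1|v'|$ and $|v'|\ge\kappa v$. Hence
\begin{equation}\label{v}
v''-k|v'|\ge2+\kappa v/w .
\end{equation}
Let $\eps=\eps_0e^{-\theta(w-l)}$, where $\eps_0>0$ is a small constant chosen below. On $J$ we have $|y-y_0|\le w$, so
\begin{equation}\label{vprime}
\eps|v'(y)|\le\frac{6\eps_0}\kappa\times\begin{cases}e^{-\kappa_-(b-y)}&\text{if }y\ge y_0,\\ e^{-\kappa_+(y-a-l)}&\text{if }y\le y_0,\end{cases}\qquad\text{and}\qquad\eps v(y)\le\frac{6\eps_0}{\kappa^2}.
\end{equation}
Put $t_1=c_1w^2$ with $c_1=2+48/\kappa^2$, and define
\[
\chi(t)=e^{-\kappa(t-t_1)^+/(2w)},\qquad u(t,y)=\eps\big(\chi(t)v(y)+(t_1-t)^+\big).
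\]
We have $\chi'\ge-\kappa\chi/(2w)$, and $\chi=1$ on $[0,t_1]$. So \eqref{v} gives, for $t\neq t_1$,
\begin{equation}\label{u}
u_t+\tfrac12\big(u_{yy}-k|u_y|\big)\ge0 .
\end{equation}
Since $\eps t_1\le\eps_0c_1w^2e^{-\theta w/2}\le c\eps_0$, we can take $\eps_0$ so small that $0\le u\le1/5$ for $y\in J$. Finally, for $y\in J$,
\begin{equation}\label{ends}
u(0,y)\ge\eps t_1,\qquad u(2t_1,y)\le6\eps_0\kappa^{-2}e^{-\kappa w}\le\eps t_1/8 .
\end{equation}

\emph{Step 3. A submartingale.} We work on the event $\{H_\tau>m/2\}\in\F_\tau$. Let $A_t=\br N_t-\br N_\tau$, and let $\rho$ be the first time $t\ge\tau$ at which $H_t=m/2$, $A_t=2t_1$ or $t=\tau'$. On $[\tau,\rho]$ we have $Y\in J$ and $D>0$. Let $Q$ be the measure with density $\Exp(\int1_{]\tau,\rho]}d\Theta)_T$, and let $U=u(A,Y)$. By \eqref{dY}, \eqref{az2}, the bounds on $g$, and \eqref{u},
\begin{equation}\label{dU}
dU\ge u_y\,d\widetilde N-|u_y|\big(\Lambda r|\zeta|\,dC+dG\big)-u_yf(y^*,0)\,dC .
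\end{equation}

We claim that $-u_yf(y^*,0)\ge-c\eps_0(|\alpha|+r^2)$. We have $|u_y|\le c\eps_0$. Since $f$ is non-increasing in $y$, the term $-u_y(f(y^*,0)-\alpha)$ is non-negative unless $u_yy^*<0$. This leaves two cases.
\begin{itemize}
\item $y^*=Y'>0$ and $Y<y_0$. Then $Y-a-l\ge Y'=|y^*|$.
\item $y^*=Y<0$ and $Y>y_0$. Then $b-Y\ge|y^*|$.
\end{itemize}
In both cases \eqref{vprime} gives $|u_y|\le c\eps_0e^{-\kappa|y^*|}$, while $|f(y^*,0)-\alpha|\le r^2|y^*|\varphi(|y^*|)$. This proves the claim when $\varphi$ has polynomial growth. Otherwise $\kappa_+a+\kappa_-b=0$, so that $y_0\in[0,l]$, and neither case can occur because $D\ge l$.

Now $-|u_y|\Lambda r|\zeta|+\frac12u_y^2|\zeta|^2\ge-\frac12\Lambda^2r^2$ and $e^U\le5/4$. So \eqref{dU} gives, up to the differential of a local $Q$-martingale,
\[
de^U\ge-\tfrac54\Big(\big(\tfrac12+c\eps_0\big)dR+c\eps_0\,dG\Big)\ge-(dR+\Lambda\,dG),
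\]
provided $\eps_0$ is small enough. This fixes $\eps_0$. As $H\ge m/2$ on $[\tau,\rho]$, \eqref{dH} now shows that
\[
X=H/m+e^U-1
\]
is a bounded $Q$-submartingale on $[\tau,\rho]$.

\emph{Step 4. The value at $\rho$.} If $H_\rho=m/2$, then $X_\rho\le1$. If $A_\rho=2t_1$, then $X_\rho\le1+2U_\rho\le1+\eps t_1/4$ by \eqref{ends}. In the remaining case the event $\Omega'=\{\rho=\tau',\,D_{\tau'}>0\}$ occurs, and $X_\rho\le2$. Therefore
\begin{equation}\label{almost}
H_\tau/m+\eps t_1\le X_\tau\le1+\eps t_1/4+Q(\Omega'|\F_\tau).
\end{equation}

To bound the last term, split $\beta=\beta^0+\beta^1$ with $|\beta^0|\le h$ and $|\beta^1|\le\Lambda|\zeta|$. On $]\tau,\rho]$ write $\Theta=\Theta^0+\Theta^1$, with $d\Theta^0=\beta^0\sigma^{-1}dM+d\nu$. The $BMO$ norm of $\Theta^0$ is bounded in terms of $h$ and $\nu$ only, and $\br{\Theta^1}_\rho\le2\Lambda^2t_1$. Let $P^0$ have density $\Exp(\Theta^0)_T$. The density of $Q$ with respect to $P^0$ is the stochastic exponential of the $P^0$-martingale $\Theta^1-\br{\Theta^0,\Theta^1}$. Its conditional second moment is thus at most $e^{2\Lambda^2t_1}$. By the Cauchy--Schwarz inequality and \eqref{rh},
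\[
Q(\Omega'|\F_\tau)\le e^{\Lambda^2t_1}P^0(\Omega'|\F_\tau)^{1/2}\le c\exp\Big(\big(\Lambda^2c_1-\tfrac{c_0}{2p}\big)w^2\Big).
\]
We choose $c_0$ so large that this is at most $\eps_0e^{-\theta w}/4$ for all $w\ge1$. It is then at most $\eps t_1/4$.

So \eqref{almost} gives $H_\tau\le m(1-\eps t_1/2)$. This also holds on $\{H_\tau\le m/2\}$, because $\eps t_1\le1/5$. Since $\eps t_1=\eps_0c_1c_0^{-1}\delta e^{-\theta w}e^{\theta l}$, the result follows from \eqref{gain}.
\end{proof}

To iterate this estimate we use the decreasing function
\[
\Gamma(m)=\int_m^\infty\frac{dx}{x\,(1\vee x)^\iota}\ \ge0,
\]
which is infinite only at $m=0$. For $0<m_1\le m_2$ we have $\Gamma(m_1)-\Gamma(m_2)\ge(1\vee m_2)^{-\iota}\log(m_2/m_1)$. So the conclusion of proposition \ref{p-contr} implies
\begin{equation}\label{Gamma}
\Gamma(m(\tau))\ge\Gamma(m(\tau'))+c_*\,\delta\,e^{-\theta w}.
\end{equation}

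\subsection{Proof of the comparison theorem}

\emph{Step 1. Tails of the solutions.} By proposition \ref{p-apriori},
\[
e^{\gamma Y_t}\le c\,e^{\gamma q_+(s)}+c\,E\big(e^{\gamma\eta_+}1_{\{\eta_+>q_+(s)\}}\big|\F_t\big).
\]
By Doob's inequality and the Cauchy--Schwarz inequality, the last martingale exceeds $1$ somewhere with probability at most $\|e^{\gamma\eta_+}\|_2\,e^{-s/2}$. The same argument applies to $-Y'$ and $\eta_-$. So, with $b(s)=q_+(4s)+c$ and $a(s)=-q_-(4s)-c$ for a large $c$,
\begin{equation}\label{tails}
P\big(\sup Y>b(s)\ \text{ or }\ \inf Y'<a(s)\big)=O(e^{-2s}).
\end{equation}
Under the second alternative of $\Atail$, let $x(s)=\max(\kappa_-b(s),-\kappa_+a(s))$ and enlarge $[a(s),b(s)]$ to $[-x(s)/\kappa_+,x(s)/\kappa_-]$, which has length $x(s)/\theta$. In both cases we obtain an increasing family of admissible intervals satisfying \eqref{tails}, whose lengths $w(s)$ satisfy $\int_0^\infty e^{-\theta w(s)}ds=\infty$. As $w$ is increasing, this gives
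\begin{equation}\label{series}
\sum_k2^ke^{-\theta w_k}=\infty,\qquad\text{where }w_k=w(2^{k+1}).
\end{equation}

\emph{Step 2. Stopping times.} Let $S$ be the least integer $n\ge1$ such that $Y\le b(n)$ and $Y'\ge a(n)$ on $[0,T]$. By \eqref{tails}, $e^S$ is integrable. Let $\Pi_t=E(e^S|\F_t)$ and, for $s\ge\log\Pi_0$,
\[
\tau(s)=\inf\{t:\Pi_t\ge e^s\}\wedge T .
\]
Almost surely $\tau(s)=T$ for large $s$. For any stopping time $\rho$, on the $\F_\rho$-measurable event $\{Y_\rho>b(s)\}\cup\{Y'_\rho<a(s)\}$ we have $S>s$, and hence $\Pi_\rho>e^s$. It follows that $Y\le b(s)$ and $Y'\ge a(s)$ on $[0,\tau(s)]$. By lemma \ref{l-max}, $m(\tau(s))$ is non-decreasing in $s$.

Since $D_T\le0$, the inequality $D_{\tau(s+\delta)}>0$ forces $\Pi_{\tau(s+\delta)}=e^{s+\delta}$. So Markov's inequality gives
\[
P\big(D_{\tau(s+\delta)}>0\,\big|\,\F_{\tau(s)}\big)\le e^{-\delta}.
\]

\emph{Step 3. Iteration.} Let $\delta_k=c_0w_k^2$, and call $k$ good if $\delta_k\le2^k$. The other indices have $w_k>(2^k/c_0)^{1/2}$, so they contribute a finite amount to \eqref{series}. If $k$ is good, $[2^k,2^{k+1}]$ contains at least $2^{k-1}/\delta_k$ consecutive intervals $[s,s+\delta_k]$. We apply \eqref{Gamma} between $\tau(s)$ and $\tau(s+\delta_k)$ for each of them, with the interval $[a(2^{k+1}),b(2^{k+1})]$. This gives
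\[
\Gamma\big(m(\tau(2^k))\big)\ge\Gamma\big(m(\tau(2^{k+1}))\big)+c_*2^{k-1}e^{-\theta w_k}.
\]
For the other $k$ the same holds without the last term. Since $\Gamma\ge0$, summing over $k\ge k_0$ gives $\Gamma(m(\tau(2^{k_0})))=\infty$ for every large $k_0$. Thus $m(\tau(2^{k_0}))=0$, and $D\le0$ on $[0,\tau(2^{k_0})]$ by lemma \ref{l-max}. We conclude by letting $k_0\to\infty$. \qed

\section{Existence}\label{s-exist}

We use the following result of Lionnet \cite[theorem 11]{Lio}. In the framework above, suppose that $\xi$, $g$ and $\int_0^T|\alpha|dC$ are bounded, and that $L$ is a continuous semimartingale bounded above. Suppose that $f$ is $\mathcal C^2$ in $(y,z)$ and that, for some constant $\lambda$,
\begin{equation}\label{der}
|f_y|+|f_{yy}|\le\lambda r^2,\qquad|f_z|\le\lambda(h+|z|),\qquad|f_{yz}|\le\lambda r,\qquad|f_{zz}|\le\lambda .
\end{equation}
Then \eqref{rbsde} has a solution with $Y$ bounded.

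\subsection{Limits of bounded solutions}

\begin{lemma}\label{l-limit}
Let $f$ and $f_n$ satisfy $\Ao$ uniformly in $n$, with $|f_n-f|\le\eps_n(h^2+|z|^2)$ and $\eps_n\to0$. Let $(Y^n,N^n,K^n)$ solve the RBSDE with coefficients $(f_n,\nu,g)$ and obstacle $L$ on $[0,\tau]$. Suppose that the $Y^n$ are uniformly bounded there and that $Y^n_\tau$ converges in probability. Then $(Y^n,N^n,K^n)$ converges, uniformly in probability, to a solution on $[0,\tau]$ for $(f,\nu,g)$ and $L$.
\end{lemma}

\begin{proof}
By proposition \ref{p-apriori} and the energy inequality, the $N^n$ are bounded in $BMO$ and the variables $\int_0^\tau|dV^n|$ are bounded in every $L^p$. Let $\Delta$ denote the difference between the indices $n$ and $j$. On $\{\Delta Y>0\}$ we have $dK^n=0$ and
\[
f_n(Y^n,\zeta^n)-f_j(Y^j,\zeta^j)\le c(h+|\zeta^n|+|\zeta^j|)|\Delta\zeta|+(\eps_n+\eps_j)(h^2+|\zeta^j|^2).
\]
The first term, and the terms in $\nu$ and $g$, are removed by a change of measure whose $BMO$ norm is bounded independently of $n$ and $j$. Tanaka's formula and \eqref{rh} then give
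\[
\big((\Delta Y_t)^+\big)^p\le cE(\Xi^p|\F_t),\qquad\Xi=|\Delta Y_\tau|+(\eps_n+\eps_j)\int_0^\tau(h^2+|\zeta^j|^2)\,dC .
\]
As $n,j\to\infty$, $\Xi$ tends to $0$ in every $L^{p'}$ with $p'<\infty$. By symmetry and Doob's inequality, so does $\sup|\Delta Y|$. Since $\Delta Y\,d\Delta K\le0$, It\^o's formula gives
\[
E\br{\Delta N}_\tau\le E|\Delta Y_\tau|^2+2E\Big(\sup|\Delta Y|\int_0^\tau|d\Delta V|\Big)\longrightarrow0 .
\]
So $Y^n$ and $N^n$ converge. By $\Ao$ and the Kunita--Watanabe inequality, $V^n$ converges to $V(Y,N)$, and therefore $K^n$ converges too. The condition $\int(Y^n-L)\,dK^n=0$ passes to the limit by uniform convergence.
\end{proof}

\subsection{Well-posedness theorem}

\begin{theorem}\label{t-exist}
Under $\Ay$, $\Az$ and $\Aexp$, the RBSDE \eqref{rbsde} has a solution in $\Sexp$. If $\Atail$ also holds, this solution is unique in $\Sexp$, and it is the smallest supersolution in $\Sexp$.
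\end{theorem}

\begin{proof}
The second assertion is theorem \ref{t-comp}.

\emph{Step 1. $\xi$ bounded and $L$ bounded above.} Proposition \ref{p-apriori} bounds $|Y|$ by a constant $k$ which does not depend on $\varphi$. Replacing $y$ by $(y\wedge k)\vee(-k)$ in $f$, we may assume that $\varphi$ is constant. If $L\equiv-\infty$ we replace it by the obstacle $-k-1$, which is never reached.

Let $\varrho$ be a smooth probability density supported in the unit ball of $\R^{1+d}$, and let $j_t(z)=(h_t^2+|z|^2)^{1/2}$. Set
\[
\bar f_n(t,y,z)=\int f\Big(t,\,y+\frac{y'}n,\,z+\frac{j_t(z)z'}n\Big)\varrho(y',z')\,dy'dz',\qquad f_n=\bar f_n-\bar f_n(\cdot,0,0)+\alpha .
\]
The $f_n$ are smooth in $(y,z)$ and satisfy $\Ao$ uniformly, and $|f_n-f|\le c(h^2+|z|^2)/n$. Their first derivatives in $y$ and $z$ are bounded by $cr^2$ and $cj_t(z)$ respectively. We put one more derivative on the kernel, using $|\nabla j_t|\le1$ and $|\nabla^2j_t|\le c/j_t$. This costs a factor $cn$ in the variable $y$, and a factor $cn/j_t(z)\le cn/r_t$ in the variable $z$. So $f_n$ satisfies \eqref{der} with $\lambda=cn$.

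The corresponding solutions exist by \cite{Lio} and are uniformly bounded by proposition \ref{p-apriori}. Lemma \ref{l-limit} gives a bounded solution for $f$.

\emph{Step 2. General data.} Let $Y^{n,j}$ be the solution with data $(\xi\wedge n)\vee(-j)$ and $L\wedge n$. By theorem \ref{t-comp} it increases with $n$ and decreases with $j$. By proposition \ref{p-apriori},
\[
|Y^{n,j}_t|\le\bar Y_t:=\frac1\gamma\log\Big(cE\big(e^{\gamma(\eta_++\eta_-)}\big|\F_t\big)\Big).
\]
For $k\ge\bar Y_0$ let $\tau_k=\inf\{t:\bar Y_t\ge k\}\wedge T$. On $[0,\tau_k]$ we have $|Y^{n,j}|\le k$, and hence $L\wedge n=L$ for $n>k$. We apply lemma \ref{l-limit} as $n\to\infty$, and then as $j\to\infty$. It shows that $Y=\inf_j\sup_nY^{n,j}$ is the first component of a solution on each $[0,\tau_k]$. Almost surely $\tau_k=T$ for large $k$, and $Y_T=\xi$. Finally $|Y|\le\bar Y$, so the solution is in $\Sexp$ by Doob's inequality.
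\end{proof}

\section{Optimality of the tail condition}\label{s-sharp}

In this section $T$ is a positive constant, $M=W$ is a Brownian motion with its augmented filtration, $C_t=t$, $\nu=0$ and $g=0$. The coefficient is
\[
f(z)=\tfrac12\,z\Sigma z^*,
\]
where $\Sigma$ is a symmetric matrix with largest eigenvalue $\kappa_+>0$ and smallest eigenvalue $-\kappa_-<0$. By remark \ref{r-ex}, $\Ay$ and $\Az$ hold with these $\kappa_\pm$ and with $\mu=0$, $\varphi=0$.

\begin{theorem}\label{t-sharp}
Let $\pi$ be a law on $\R$ with exponential moments of all orders. Define $q_\pm$ from $\eta_\pm=\xi^\pm$, for $\xi$ of law $\pi$.
\begin{enumerate}
\item If \eqref{crit} holds, then \eqref{rbsde} has a unique solution in $\Sexp$ for every terminal condition of law $\pi$ and every obstacle bounded above, including $L\equiv-\infty$.
\item If \eqref{crit} fails, there is a terminal condition of law $\pi$ for which the BSDE without reflection has a continuum of solutions in $\Sexp$, with distinct values of $Y_0$. They also solve \eqref{rbsde} for one and the same continuous semimartingale obstacle $L\le0$.
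\end{enumerate}
\end{theorem}

By proposition \ref{p-apriori}, $\int_0^T|Z|^2dt$ has moments of all orders for these solutions.

\begin{proof}
The first assertion follows from theorem \ref{t-exist}, since an obstacle bounded above changes $q_+$ by a bounded amount.

For the second, let $F^{-1}$ be the quantile function of $\pi$. Translating $\pi$ affects neither the problem nor \eqref{crit}, so we assume $F^{-1}(1/2)=0$. Then
\begin{equation}\label{quant}
F^{-1}(u)\le-q_-(s)\quad\text{and}\quad F^{-1}(1-u)\ge q_+(s)\qquad\text{for }0<u\le e^{-s}\le1/2 .
\end{equation}
Let $w_n=q_+(\kappa n)+q_-(\kappa n)$. By assumption $\sum e^{-\theta w_n}<\infty$. Also $w_n=o(n)$, because $\pi$ has all exponential moments.

Let $W^+$ and $W^-$ be the components of $W$ along unit eigenvectors for $\kappa_+$ and $-\kappa_-$. We use the usual exponential transform: if $X$ is a positive martingale which is a stochastic integral with respect to $W^\pm$, then $\pm\kappa_\pm^{-1}\log X$ follows the dynamics of the BSDE.

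\emph{Step 1. A reference sequence.} Set $m_{-1}=0$, and define $m_n$ for $n\ge0$ by
\[
\kappa_+\big(m_n+q_-(\kappa n)\big)=\kappa_-\big(q_+(\kappa n)-m_n\big)=\theta w_n .
\]
Let
\[
\begin{aligned}
\lambda_n&=\kappa_+,&x_n&=\min(m_{n-1},m_n)-\tfrac12&&\text{for $n$ even},\\
\lambda_n&=-\kappa_-,&x_n&=\max(m_{n-1},m_n)+\tfrac12&&\text{for $n$ odd}.
\end{aligned}
\]
Then $x_n=o(n)$. The increment $x_{n+1}-x_n$ has the sign of $\lambda_n$ and modulus at least $1$. So
\[
p_n:=e^{-\lambda_n(x_{n+1}-x_n)}\le e^{-\kappa}.
\]

\emph{Step 2. The terminal condition.} Fix $0=t_0<t_1<\cdots$ tending to $T$. Let $A_n$ be an event of probability $p_n$ which depends only on $W^+_{t_{n+1}}-W^+_{t_n}$ if $n$ is even, and only on $W^-_{t_{n+1}}-W^-_{t_n}$ if $n$ is odd. Let $\nn$ be the first $n$ such that $A_n$ does not occur. Then $P(\nn\ge n)\le e^{-\kappa n}$, and in particular $\nn<\infty$.

Partition $]0,1[$ into intervals $J_n$ of lengths $P(\nn=n)$, in the order
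\[
\dots,J_4,\ J_2,\ J_0,\ J_1,\ J_3,\ J_5,\dots
\]
On $\{\nn=n\}$, let $U$ be an increasing function of $W^+_T-W^+_{t_{n+1}}$ which is uniformly distributed on $J_n$. Then $U$ is uniform on $]0,1[$, so $\xi=F^{-1}(U)$ has law $\pi$. Set
\[
v_n=\kappa_+^{-1}\log E(e^{\kappa_+\xi}\,|\,\nn=n).
\]
The interval $J_n$ lies within distance $e^{-\kappa n}$ of $0$ if $n$ is even, and of $1$ if $n$ is odd. So for large $n$, \eqref{quant} gives $v_n\le-q_-(\kappa n)$ if $n$ is even and $v_n\ge q_+(\kappa n)$ if $n$ is odd. Since $q_\pm$ are non-decreasing, in both cases $\lambda_n(v_n-x_n)\le-\theta w_{n-1}+c$. Therefore
\[
\sum_n\eps_n<\infty,\qquad\text{where }\eps_n=(1-p_n)\,e^{\lambda_n(v_n-x_n)}.
\]

\emph{Step 3. A recursion with many solutions.} Consider the equations
\begin{equation}\label{rec}
e^{\lambda_ny_n}=p_ne^{\lambda_ny_{n+1}}+(1-p_n)e^{\lambda_nv_n},\qquad n\ge0 .
\end{equation}
With $y_n=x_n+d_n$, they become $e^{\lambda_nd_n}=e^{\lambda_nd_{n+1}}+\eps_n$. If $|d_n|\le2$ and $n$ is large, this can be solved for $d_{n+1}$, and $|d_{n+1}-d_n|\le c\eps_n$.

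Choose a large $n_0$ with $c\sum_{n\ge n_0}\eps_n\le1$. Every choice of $d_{n_0}\in[0,1]$ then extends forward to a solution with $|d_n|\le2$ for all $n\ge n_0$. It also extends backward to $n=0$, directly by \eqref{rec}. Each $y_n$ is a strictly increasing function of $d_{n_0}$, and $y_n=o(n)$.

\emph{Step 4. The solutions.} Given such a sequence, set
\[
Y_t=\begin{cases}
\lambda_n^{-1}\log\Big(P(A_n|\F_t)e^{\lambda_ny_{n+1}}+P(A_n^c|\F_t)e^{\lambda_nv_n}\Big)&\text{on }\{\nn\ge n\},\ t\in[t_n,t_{n+1}],\\[1mm]
\kappa_+^{-1}\log E(e^{\kappa_+\xi}|\F_t)&\text{on }\{\nn=n\},\ t\in[t_{n+1},T].
\end{cases}
\]
By \eqref{rec} and the definition of $v_n$, the pieces join continuously, with $Y_0=y_0$ and $Y_T=\xi$. Each piece follows the dynamics of the BSDE, and almost every path has finitely many pieces. So $Y$ solves the BSDE.

It remains to check integrability. Let $\gamma\ge\kappa_+$. On the $n$-th piece, $Y$ lies between $y_{n+1}$ and $v_n$, so
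\[
E\sup_{t\le t_{\nn+1}}e^{\gamma|Y_t|}\le\sum_nP(\nn\ge n)\big(e^{\gamma|y_{n+1}|}+e^{\gamma|v_n|}\big).
\]
The terms in $y_{n+1}$ are summable because $y_n=o(n)$. For the others, $P(\nn\ge n)\le P(\nn=n)/(1-e^{-\kappa})$, and Jensen's inequality gives $e^{\gamma|v_n|}\le E(e^{\gamma|\xi|}|\nn=n)$. Their sum is thus at most $cEe^{\gamma|\xi|}$. After $t_{\nn+1}$ we have $e^{\gamma|Y_t|}\le E(e^{\gamma|\xi|}|\F_t)$, and Doob's inequality applies. So the solution is in $\Sexp$.

These solutions increase with $d_{n_0}$. If $Y^0$ is the smallest, they all solve \eqref{rbsde} with $L=Y^0\wedge0$ and $K=0$.
\end{proof}

\begin{remark}
The theorem also holds for $d=1$, with $f(z)=\frac{\kappa_+}2(z^+)^2-\frac{\kappa_-}2(z^-)^2$. Take $W^\pm=W$ and $A_n=\{W_{t_{n+1}}-W_{t_n}>c_n\}$, with $c_n$ such that $P(A_n)=p_n$. On the $n$-th piece, $Z$ has the sign of $y_{n+1}-v_n$, which is also that of $y_n-v_n$. For large $n$ this is the sign of $\lambda_n$, since $\lambda_n(v_n-x_n)\to-\infty$. So the construction is unchanged for $n\ge n_0$, if $n_0$ is large. For $n<n_0$, use \eqref{rec} with $\lambda_n=\kappa_+$ if $y_{n+1}\ge v_n$, and with $\lambda_n=-\kappa_-$ otherwise; $y_n$ is still strictly increasing in $y_{n+1}$. On the last piece $Z\ge0$, because $\xi$ is there a non-decreasing function of $W_T-W_{t_{\nn+1}}$.
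\end{remark}

\begin{remark}
Let $\kappa_\pm=\kappa$, so that $\theta=\kappa/2$, and let $L$ be bounded above.

(a) If $E\exp(\eps e^{\kappa|\xi|})<\infty$ for some $\eps>0$, then $q_\pm(s)\le\kappa^{-1}\log s+O(1)$, and uniqueness holds.

(b) The exponent $\kappa$ cannot be lowered. If $0<\kappa'<\kappa''<\kappa$, a law with $q_\pm(s)\sim(\log s)/\kappa''$ satisfies $E\exp(e^{\kappa'|\xi|})<\infty$ and violates \eqref{crit}.

(c) If $\xi$ is bounded below, the same computations show that the critical exponent is $\kappa/2$.

(d) For a non-degenerate Gaussian law, $q_\pm(s)$ is of order $\sqrt s$, so \eqref{crit} fails for all $\kappa_\pm>0$.
\end{remark}

\section{Conclusion}

The boundedness assumptions on $\xi$ and $L^+$ in \cite{Lio} can be replaced by exponential moments together with \eqref{crit}, without any convexity. When $f$ is non-increasing in $y$, with polynomial growth, and $-\kappa_-\le f_{zz}\le\kappa_+$, no weaker condition on the law of $\xi$ can take the place of \eqref{crit}.

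This optimality concerns conditions on the law. A particular terminal condition may violate \eqref{crit} and still give a unique solution, as the results of \cite{BR} show. The convex and concave cases correspond formally to $\theta=0$, where \eqref{crit} is void. This agrees with \cite{BH08,BY}, whose results we do not reprove. For coefficients which are only locally Lipschitz, our results locate the threshold at double-exponential moments, but we do not claim that the constant $3\lambda$ of remark \ref{r-ex} is the best one. Nor do we claim optimality for the factor $B$ when $\mu>0$, or for \eqref{crit2} when it differs from \eqref{crit}.

\end{document}
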